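\documentclass[journal,twocolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,cite}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\Ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\KLD}[2]{D\big(#1\,\big\Vert\,#2\big)}
\newcommand{\aSet}{\mathcal{A}}
\newcommand{\zSet}{\mathcal{Z}}
\newcommand{\cSet}{\mathcal{C}}
\newcommand{\iSet}{\mathcal{I}}
\newcommand{\bbeta}{\boldsymbol{\beta}}
\newcommand{\bnu}{\boldsymbol{\nu}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}
\title{Guess, Verify, Repeat: A Short Proof of the Optimal Error Exponent Region in Active Sequential Multi-Hypothesis Testing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In active sequential hypothesis testing, a decision maker chooses which data sources to sample and when to stop. Hsu and Wang determined the optimal region of the $M(M-1)$ individual error exponents for $M$ hypotheses, randomly available sources, and linear budget constraints. Their achievability proof requires martingale concentration and finely tuned thresholds. In this paper, we give a short and self-contained proof of their theorem. The proposed test has one parameter. It guesses the hypothesis from a short block of samples, verifies the guess on a fresh long block, and starts over if the verification fails. Its analysis needs only the weak law of large numbers, Markov's inequality, and the mean of a geometric random variable. The constraints are met exactly, and the whole region is attained, boundary included. The assumption of bounded log-likelihood ratios is also relaxed to finiteness of the Kullback--Leibler divergences.
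\end{abstract}

\section{Introduction}
The most informative data source for a hypothesis testing problem usually depends on which hypothesis is true. A decision maker therefore gains by letting past samples guide the selection of future ones, as Chernoff showed in \cite{Chernoff}. With $M$ hypotheses there are $M(M-1)$ ways to err, and a selection policy that suppresses one of them well may do poorly on another. Hsu and Wang \cite[Theorem 2]{HW} resolved this tension in a general model with randomly available sources and linear budgets. The optimal error exponent region is a product of $M$ sets, one for each declared hypothesis, and each set is traced out by the feasible selection frequencies.

The main effort in \cite{HW} goes into achievability. The test there revises its policy after every sample, so its log-likelihood ratios have dependent increments. Bounding its expected stopping time requires control of the last time at which the maximum likelihood estimate is wrong. This is done with a slowly vanishing exploration probability, two applications of Azuma's inequality, and a bound on the Lambert function.

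Our contribution is a proof in which this difficulty does not arise. The test works in independent rounds, and it changes its policy only once within a round. All sums that we analyze are then sums of i.i.d. terms, and the number of rounds is geometric. A single integer $k$ sets the length of the guessing phase, the slack in the verification threshold, and the time held in reserve for repetitions. The stopping time constraint then takes one line, and the only asymptotic step is to show, by the weak law of large numbers, that $k=o(T)$ suffices. For the converse we follow the standard route, also taken in \cite{HW}, and give it in a condensed form. No result of \cite{HW} is used.

\subsection*{Literature review}
Matching the selection policy to the maximum likelihood estimate is due to Chernoff \cite{Chernoff}. Later work added exploration \cite{NJ,NAV,VS} and budgets \cite{LW}. The test of \cite{HW} builds on these papers and on the multi-hypothesis sequential probability ratio test \cite{DTV}.

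The ingredients of our test are known from other problems. Kiefer and Sacks \cite{KS} used a short preliminary stage to choose the design for the remaining samples. Fixed-length rounds with a tentative decision, a confirmation phase, and repetition upon failure come from the feedback code of Yamamoto and Itoh \cite{YI}. Karnin's explore--verify framework \cite{Karnin} applies the same pattern to bandits. Our verification phase is the likelihood ratio test of the Chernoff--Stein lemma, run against all alternatives at once. Kartik, Nayyar, and Mitra \cite{KNM} studied such a confirmation of one hypothesis in a fixed-horizon active setting. For two hypotheses, Lalitha and Javidi \cite{LJ} approached the sequential exponents with a two-phase test, and Ji and Regula \cite{JR} attained them by repeating a test that is rarely inconclusive. What we add is the observation that these ideas yield the entire region of \cite{HW}, together with a choice of parameters that makes the proof short. The converse uses a change of measure and Wald's identity, as in \cite{KCG,LW,HW}.

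\subsection*{Organization of this paper}
Section~\ref{sec:formulation} sets up the problem and Section~\ref{sec:results} states the theorem. Achievability and the converse are proved in Sections~\ref{sec:ach} and~\ref{sec:conv}. Section~\ref{sec:conclusion} concludes.

\subsection*{Notations}
We write $[a:b]=\{a,\ldots,b\}$ and $\mathbb{R}_+=[0,\infty)$. Logarithms are natural, and $D(\cdot\Vert\cdot)$ is the Kullback--Leibler (KL) divergence. The letters $m$ and $\theta$ range over the hypotheses. Probability and expectation under $\theta$ are denoted by $\Pr_\theta$ and $\E_\theta$.

\section{Problem Formulation}\label{sec:formulation}
We use the model of \cite{HW}, with hypotheses $[0:M-1]$, $M\ge2$, and data sources $[1:n]$.

\subsection{Statistical model}
Under hypothesis $\theta$, the $n$ sources have a known joint law $P_\theta$. In time slot $t\ge1$, a set $Z_t\subseteq[1:n]$ of available sources is revealed. It is independent of the past and, under every hypothesis, equals $z\in\zSet$ with known probability $\alpha_z>0$, where $\sum_{z\in\zSet}\alpha_z=1$.

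\subsection{Action taking, stopping time, and inference}
The action space $\aSet$ is a family of subsets of $[1:n]$ that contains $\emptyset$. After seeing $Z_t$, the decision maker takes an action $A_t\in\aSet$ and receives samples $\mathbf{X}_t$ from the sources in $A_t\cap Z_t$. Given the past and $(A_t,Z_t)=(a,z)$, the law of $\mathbf{X}_t$ is $P_\theta^{a,z}$, the marginal of $P_\theta$ on $a\cap z$. If $a\cap z=\emptyset$, this law is a point mass that does not depend on $\theta$. Let $F_t=(Z_s,A_s,\mathbf{X}_s)_{s\le t}$ be the history.

\begin{definition}[Active sequential test]
A test draws $A_t$ from a distribution determined by $(F_{t-1},Z_t)$. It stops at a stopping time $\tau\ge1$ of the history and declares a hypothesis $\phi$ determined by $F_\tau$.
\end{definition}

We put $\pi_{m|\theta}=\Pr_\theta(\phi=m)$. For $m\ne\theta$, these are the individual error probabilities.

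\subsection{Budget constraints and error exponents}
For each $i$ in a countable, possibly empty, set $\iSet$, we are given a linear cost $b_i:\mathbb{R}_+^n\to\mathbb{R}_+$ and a rate $r_i\ge0$. Let $B_j^\theta$ be the expected number of samples taken from source $j$ under $\theta$. For a given $T\ge1$, a test must satisfy
\begin{equation}\label{eq:constraints}
\E_\theta[\tau]\le T,\quad b_i(B_1^\theta,\ldots,B_n^\theta)\le r_iT\quad\forall\,\theta,\ \forall\,i\in\iSet.
\end{equation}
It is convenient to express the costs through the expected counts $\bnu^\theta=\{\nu^\theta_{a,z}\}$, where
\begin{equation}\label{eq:counts}
\nu^\theta_{a,z}=\sum_{t\ge1}\Pr_\theta(\tau\ge t,\ A_t=a,\ Z_t=z).
\end{equation}
For $\bnu\in\mathbb{R}_+^{\aSet\times\zSet}$, define the linear functions
\begin{align*}
\omega_j(\bnu)&=\textstyle\sum_{a,z}\nu_{a,z}\Ind{j\in a\cap z},\\
c_i(\bnu)&=b_i\big(\omega_1(\bnu),\ldots,\omega_n(\bnu)\big).
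\end{align*}
Then $B_j^\theta=\omega_j(\bnu^\theta)$, so the budget constraints in \eqref{eq:constraints} read $c_i(\bnu^\theta)\le r_iT$.

\begin{definition}[Error exponents]
A tuple $\{e_{m|\theta}\}_{m\ne\theta}$ of nonnegative numbers is \emph{achievable} if there are tests, one for each $T\ge1$, that satisfy \eqref{eq:constraints} and, for all $m\ne\theta$,
\[
\lim_{T\to\infty}\pi_{m|\theta}=0,\qquad
\liminf_{T\to\infty}\frac1T\log\frac1{\pi_{m|\theta}}\ge e_{m|\theta}.
\]
\end{definition}

\section{Main Results}\label{sec:results}
\subsection{The optimal error exponent region}
The set $\cSet$ of feasible selection frequencies consists of all $\bbeta\in\mathbb{R}_+^{\aSet\times\zSet}$ such that
\[
\sum_{a\in\aSet}\beta_{a,z}=\alpha_z\ \ \forall\,z\in\zSet,\qquad c_i(\bbeta)\le r_i\ \ \forall\,i\in\iSet.
\]
It is convex and compact. It is also nonempty, since all the mass may be placed on the empty action. For $m\ne\theta$, let
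\[
e^*_{m|\theta}(\bbeta)=\sum_{a,z}\beta_{a,z}\KLD{P_m^{a,z}}{P_\theta^{a,z}}.
\]

\begin{assumption}\label{a:finite}
All the divergences $\KLD{P_m^{a,z}}{P_\theta^{a,z}}$ are finite.
\end{assumption}

\begin{assumption}\label{a:disc}
For each pair $m\ne\theta$, some $\bbeta\in\cSet$ has $e^*_{m|\theta}(\bbeta)>0$.
\end{assumption}

\begin{theorem}[The region of Hsu and Wang]\label{thm:main}
Under Assumptions~\ref{a:finite} and~\ref{a:disc}, a nonnegative tuple $\{e_{m|\theta}\}$ is achievable if and only if there exist $\bbeta^0,\ldots,\bbeta^{M-1}\in\cSet$ such that
\begin{equation}\label{eq:region}
e_{m|\theta}\le e^*_{m|\theta}(\bbeta^m)\quad\forall\,m\ne\theta.
\end{equation}
If Assumption~\ref{a:finite} holds and Assumption~\ref{a:disc} fails, no tuple is achievable.
\end{theorem}

The tuples described by \eqref{eq:region} form the product region $\zeta$ of \cite[Theorem 2]{HW}. The next remark explains why Theorem~\ref{thm:main} contains that result.

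\begin{remark}[Comparison of assumptions]
In \cite{HW} it is assumed that $|\log(dP_m/dP_\theta)|\le L$. Such a bound passes to the marginals and implies Assumption~\ref{a:finite}.

It is also assumed there that each pair of hypotheses has positive divergence for some $(a,z)$. If $\iSet$ is finite and all $r_i>0$, this is equivalent to Assumption~\ref{a:disc}: put a small mass on that $(a,z)$ and the rest on the empty action. In general, the pair $(a,z)$ must be one that the budgets permit. This proviso enters \cite{HW} through the choice of a positive exploration rate, after the actions barred by zero budgets are removed. It cannot be omitted, as a single informative source with zero budget shows. By its last assertion, and since $\zeta$ contains the zero tuple, Theorem~\ref{thm:main} covers every instance with finite divergences in which the conclusion of \cite[Theorem 2]{HW} is true.
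\end{remark}

\subsection{Overview of the proposed test}
A round spends $k$ slots on guessing the hypothesis. If the guess is $m$, it spends about $T-2k$ further slots on verifying it with the frequencies $\bbeta^m$. A round thus lasts at most $T-k$ slots, which leaves room to repeat it with probability $k/T$. Since $m$ can be declared only after a verification with $\bbeta^m$, the exponents $e_{m|\theta}$ depend on $\bbeta^m$ alone. This explains the product form of the region.

Both parts of the proof use the log-likelihood ratios
\[
\ell_{t,m,\theta}=\log\frac{dP_m^{A_t,Z_t}}{dP_\theta^{A_t,Z_t}}(\mathbf{X}_t),\qquad
S_{t,m,\theta}=\sum_{s=1}^{t}\ell_{s,m,\theta}.
\]
By Assumption~\ref{a:finite}, the laws $P_m^{a,z}$ and $P_\theta^{a,z}$ are mutually absolutely continuous. Under $\Pr_m$, given the past and $(A_t,Z_t)=(a,z)$, the variable $\ell_{t,m,\theta}$ is integrable with mean $\KLD{P_m^{a,z}}{P_\theta^{a,z}}$.

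\section{Proof of Achievability}\label{sec:ach}
Fix $\bbeta^0,\ldots,\bbeta^{M-1}\in\cSet$. We show that the tuple $\{e^*_{m|\theta}(\bbeta^m)\}$ is achievable, and hence so is every smaller tuple.

\subsection{Details of the proposed test}
To \emph{run} $\bbeta\in\cSet$ means to take action $a$ with probability $\beta_{a,z}/\alpha_z$ whenever $Z_t=z$, regardless of the past. The slots of a run are i.i.d., and $(A_t,Z_t)$ has law $\bbeta$. For a run of $s$ slots, we therefore have
\begin{gather}
S_{s,m,\theta}/s\to e^*_{m|\theta}(\bbeta)\ \text{ in $\Pr_m$-probability as }s\to\infty,\label{eq:lln}\\
\Pr_\theta(S_{s,m,\theta}\ge x)\le\exp(-x)\quad\forall\,x\in\mathbb{R}.\label{eq:markov}
\end{gather}
The first is the weak law of large numbers. The second is Markov's inequality, since $\E_\theta[\exp(S_{s,m,\theta})]=1$.

Choose a vector as in Assumption~\ref{a:disc} for each pair $m\ne\theta$, and let $\bar\bbeta$ be their average. Then $\bar\bbeta\in\cSet$ and $e^*_{m|\theta}(\bar\bbeta)>0$ for all $m\ne\theta$.

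Let $k\ge1$ be an integer such that $N=\lfloor T\rfloor-2k\ge1$. A \emph{round} has two phases.
\begin{enumerate}
\item \emph{Guess.} Run $\bar\bbeta$ for $k$ slots. Let $m$ be the hypothesis of largest likelihood on these slots, with ties going to the smallest index.
\item \emph{Verify.} Run $\bbeta^m$ for $N$ new slots. Let $V_{m,\theta}$ be the sum of $\ell_{t,m,\theta}$ over these slots. Stop and declare $m$ if
\begin{equation}\label{eq:accept}
V_{m,\theta}\ge Ne^*_{m|\theta}(\bbeta^m)-k\quad\forall\,\theta\ne m.
\end{equation}
Otherwise, discard all samples and start a new round.
\end{enumerate}

Let $q_{m|\theta}$ be the probability under $\theta$ that a round declares $m$. Call $k$ \emph{admissible} if
\begin{equation}\label{eq:admissible}
q_{\theta|\theta}\ge1-k/T\quad\forall\,\theta.
\end{equation}
The test uses the smallest admissible $k$. If there is none, it takes the empty action, stops at $t=1$, and declares $0$, which satisfies \eqref{eq:constraints}. Lemma~\ref{le:small} below rules out this case for large $T$.

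\subsection{Analysis of the proposed test}
Let $k$ be admissible. The rounds are i.i.d., and under $\theta$ each one stops with probability
\[
q_\theta=\textstyle\sum_m q_{m|\theta}\ge1-k/T>1/2.
\]

\subsubsection{Expected stopping time constraints}
The number of rounds is geometric with mean $1/q_\theta$, so
\[
\E_\theta[\tau]=\frac{k+N}{q_\theta}\le\frac{T-k}{1-k/T}=T.
\]

\subsubsection{Linear expected budget constraints}
Given any history $F_{t-1}$ on which $\tau\ge t$, the law of $(A_t,Z_t)$ is one of $\bar\bbeta,\bbeta^0,\ldots,\bbeta^{M-1}$. By \eqref{eq:counts}, $\bnu^\theta$ is a nonnegative combination of these members of $\cSet$, with total weight $\sum_t\Pr_\theta(\tau\ge t)=\E_\theta[\tau]$. Hence $c_i(\bnu^\theta)\le r_i\E_\theta[\tau]\le r_iT$.

\subsubsection{Achievable error exponents}
Let $m\ne\theta$. By \eqref{eq:admissible}, $q_{m|\theta}\le k/T$. Moreover, given that the guess is $m$, the second phase is a fresh run of $\bbeta^m$, so \eqref{eq:markov} bounds the probability of \eqref{eq:accept}. Since $\pi_{m|\theta}=q_{m|\theta}/q_\theta$, we obtain
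\begin{equation}\label{eq:error}
\pi_{m|\theta}\le2\min\Big\{\frac kT,\ \exp\big(k-Ne^*_{m|\theta}(\bbeta^m)\big)\Big\}.
\end{equation}
It remains to show that $k$ is small.

\begin{lemma}\label{le:small}
For all large $T$ an admissible $k$ exists, and the smallest one is $o(T)$.
\end{lemma}
\begin{IEEEproof}
Fix $\epsilon\in(0,1/2)$ and take $k=\lceil\epsilon T\rceil$. Then $k,N\to\infty$ and $k\ge\epsilon N$. Let $\theta$ be the true hypothesis. Since $e^*_{\theta|m}(\bar\bbeta)>0$, \eqref{eq:lln} shows that, with probability tending to one, the first phase gives $\theta$ a larger likelihood than every $m\ne\theta$, so the guess is $\theta$. Given this guess, the verification succeeds whenever
\[
V_{\theta,m}/N\ge e^*_{\theta|m}(\bbeta^\theta)-\epsilon\quad\forall\,m\ne\theta.
\]
By \eqref{eq:lln} again, this has probability tending to one. Thus $q_{\theta|\theta}\to1$, whereas $1-k/T\le1-\epsilon$. So $\lceil\epsilon T\rceil$ is admissible for all large $T$, and $\epsilon$ was arbitrary.
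\end{IEEEproof}

By Lemma~\ref{le:small}, $k/T\to0$ and $N/T\to1$. The first bound in \eqref{eq:error} gives $\pi_{m|\theta}\to0$, and the second gives
\[
\liminf_{T\to\infty}\frac1T\log\frac1{\pi_{m|\theta}}\ge e^*_{m|\theta}(\bbeta^m).
\]
This proves achievability. \hfill\IEEEQED

\begin{remark}[An explicit choice of $k$]
Suppose that $|\ell_{t,m,\theta}|\le L$, as in \cite{HW}. By Hoeffding's inequality \cite{Hoeffding}, a sum of $s$ independent variables in $[-L,L]$ falls at least $x>0$ below its mean with probability at most $\exp(-x^2/(2sL^2))$. Take $k=\lceil L\sqrt{T\log T}\rceil$ and let $\mu=\min_{m\ne\theta}e^*_{m|\theta}(\bar\bbeta)$. A union bound over the two phases gives
\[
1-q_{\theta|\theta}\le M\exp\Big(-\frac{k\mu^2}{2L^2}\Big)+\frac{M}{\sqrt T}=o(k/T).
\]
So this $k$ is admissible for large $T$. The bound \eqref{eq:error} holds for any admissible $k$, and here it yields
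\[
\log(1/\pi_{m|\theta})\ge Te^*_{m|\theta}(\bbeta^m)-O\big(\sqrt{T\log T}\big).
\]
\end{remark}

\section{Proof of Converse}\label{sec:conv}
Only Assumption~\ref{a:finite} is used in this section. Consider tests that achieve $\{e_{m|\theta}\}$, and fix $m$.

First, we extract a member of $\cSet$ from each test. The event $\{\tau\ge t\}$ is determined by $F_{t-1}$ and is therefore independent of $Z_t$. By \eqref{eq:counts}, $\sum_a\nu^m_{a,z}=\alpha_z\E_m[\tau]$. Define $\bbeta^{m,T}$ by adding $\alpha_z(1-\E_m[\tau]/T)\ge0$ to the $(\emptyset,z)$ entry of $\bnu^m/T$, for each $z$. The empty action has no cost, so \eqref{eq:constraints} gives $\bbeta^{m,T}\in\cSet$.

Now let $\theta\ne m$. Conditioning on $(F_{t-1},Z_t,A_t)$ in each term gives Wald's identity,
\begin{align}
\E_m[S_{\tau,m,\theta}]&=\sum_{t\ge1}\E_m\big[\Ind{\tau\ge t}\,\ell_{t,m,\theta}\big]\notag\\
&=\sum_{a,z}\nu^m_{a,z}\KLD{P_m^{a,z}}{P_\theta^{a,z}}\notag\\
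&=Te^*_{m|\theta}(\bbeta^{m,T}).\label{eq:wald}
\end{align}
Sum and expectation may be exchanged because the same computation with $|\ell_{t,m,\theta}|$ gives a finite result. The last step holds because the empty action has zero divergence.

Next, we change the measure. The conditional laws of $Z_t$ and $A_t$ do not depend on the hypothesis. Hence, on $\{\tau=t\}$, the likelihood ratio of $F_t$ under $\theta$ against $m$ is $\exp(-S_{t,m,\theta})$. Since $\tau$ is finite under both hypotheses, summing over $t$ gives, for every $g\ge0$,
\[
\E_m\big[g(\phi)\exp(-S_{\tau,m,\theta})\big]=\E_\theta[g(\phi)].
\]
As the errors vanish, $\pi_{m|m}\to1$. The identity with $g(\phi)=\Ind{\phi=m}$ then shows that $\pi_{m|\theta}>0$ for large $T$. For such $T$, let $g(m)=1/\pi_{m|\theta}$ and $g=1$ elsewhere, so that $\E_\theta[g(\phi)]\le2$. Jensen's inequality gives $\E_m[\log g(\phi)-S_{\tau,m,\theta}]\le\log2$. By \eqref{eq:wald}, this is
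\begin{equation}\label{eq:converse}
\pi_{m|m}\log\frac1{\pi_{m|\theta}}\le Te^*_{m|\theta}(\bbeta^{m,T})+\log2.
\end{equation}

Finally, since $\cSet$ is compact, $\bbeta^{m,T}$ converges to some $\bbeta^m\in\cSet$ along a sequence $T\to\infty$ that does not depend on $\theta$. Dividing \eqref{eq:converse} by $T$ and passing to the limit along this sequence gives $e_{m|\theta}\le e^*_{m|\theta}(\bbeta^m)$ for all $\theta\ne m$. As $m$ was arbitrary, \eqref{eq:region} follows.

If Assumption~\ref{a:disc} fails for a pair $(m,\theta)$, the right side of \eqref{eq:converse} equals $\log2$ while the left side tends to infinity. In that case no tuple is achievable. This completes the proof of Theorem~\ref{thm:main}. \hfill\IEEEQED

\section{Conclusion}\label{sec:conclusion}
We have shown that the optimal error exponent region of \cite{HW} is attained by repeating a fixed-length round with two phases. With probability tending to one, the test stops after its first round, having adapted its policy only once. Because each phase is i.i.d., the law of large numbers suffices for the analysis, and only finite divergences are needed. The test discards the samples of failed rounds, which costs nothing in the exponents but may matter for small $T$. It would be interesting to determine the optimal second-order terms under the budget constraints, and whether a test of this form can attain them.

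\end{document}
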